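# A short proof that essentially positive-coercive forms generate asymptotically compact semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt and Chalendar proved that an essentially positive-coercive form on $V\hookrightarrow H$ generates an asymptotically compact holomorphic semigroup on $H$. We give an elementary proof in two steps. First, a recursive choice of vectors shows that the form becomes positive-coercive after adding a finite-rank operator that is bounded on $H$. Second, Duhamel's formula compares the two semigroups. No spectral theory and no semigroup on the dual space $V'$ are needed.

## 1. The theorem

Let $V$ and $H$ be complex Hilbert spaces, not necessarily separable, with $V$ densely and continuously embedded in $H$. Norms and inner products without a subscript are those of $H$. Let $a$ be a continuous sesquilinear form on $V$. Fix $c,C>0$ such that
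$$
\|u\|\le c\|u\|_V,\qquad |a(u,v)|\le C\|u\|_V\|v\|_V\qquad(u,v\in V).
$$
The *operator $A$ associated with $a$* is defined as follows: $u\in D(A)$ and $Au=f\in H$ if and only if $u\in V$ and $a(u,v)=\langle f,v\rangle$ for all $v\in V$.

The form $a$ is *essentially positive-coercive* if
$$
u_n\rightharpoonup0\text{ in }V\quad\text{and}\quad\limsup_{n\to\infty}\operatorname{Re}a(u_n,u_n)\le0
\qquad\Longrightarrow\qquad\|u_n\|_V\to0. \tag{E}
$$
For a bounded operator $R$ on $H$, let $\|R\|_{\rm ess}$ be its distance to the compact operators. A semigroup $S$ is *asymptotically compact* if there are $M,\delta>0$ with $\|S(t)\|_{\rm ess}\le Me^{-\delta t}$ for all $t\ge0$.

**Theorem 1.** *Assume (E). Then $-A$ generates a holomorphic $C_0$-semigroup $S$ on $H$, and $S$ is asymptotically compact.*

*More precisely, there are $\delta>0$ and a bounded finite-rank operator $K\ge0$ on $H$ such that $-(A+K)$ generates a holomorphic $C_0$-semigroup $T$ with*
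$$
\|T(t)\|\le e^{-\delta t}\qquad\text{and}\qquad S(t)-T(t)\text{ compact}\qquad(t\ge0).
$$
*In particular, $\|S(t)\|_{\rm ess}\le e^{-\delta t}$.*

The first paragraph is the main theorem of Arendt and Chalendar [1, Theorem 1.2], with unchanged hypotheses.

### Previous work

The proof in [1] has four parts.

1. A structure theorem gives a compact operator $V\to V'$ whose addition makes $a$ positive-coercive (Proposition 4.1, Theorem 4.4, Lemma 4.5).
2. A separate argument proves that $a$ is $H$-elliptic, which gives generation (Proposition 6.1).
3. The semigroups are extended to $V'$, where the Desch–Schappacher perturbation theorem compares their essential growth bounds (Theorems 5.4 and 5.9).
4. Fredholm theory and spectral projections show that the essential growth bounds on $V'$ and on $H$ agree (Proposition 5.1, Theorem 5.5, Lemmas 5.6 and 5.7).

The survey of Arendt and Glück [5, Theorem 5.4] states the result and refers to this proof.

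Arendt, Chalendar and Moletsane [3] later showed that perturbing a closed form by a weakly continuous form changes the semigroup by compact operators. Together with part 1, this gives a second route, which also yields $M=1$. That route requires both the structure theorem and a theorem on perturbations that may be unbounded on $H$. My comparison with [3] uses only this statement of its result, as I have not examined its full text. I know of no simpler proof in the literature.

### What is new

The new step is Lemma 2, which obtains directly from (E) a finite-rank correction that is **bounded on $H$**. Its one-paragraph proof replaces parts 1 and 2. Because the correction is bounded, Duhamel's formula then replaces parts 3 and 4, or the perturbation theorem of [3].

Two ingredients are borrowed. Arguing by contradiction with a finite-rank penalty appears in [2, Section 4] and [1, Lemma 4.5]. There the penalty uses a fixed sequence of projections converging strongly to the identity of $V$, which requires separability. Here it uses the inner product of $H$ and is built from the preceding terms of the sequence itself. The Duhamel step is the standard argument for bounded compact perturbations; compare [6, Proposition V.4.9]. Both steps are proved in full below.

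### The classical input

Apart from elementary Hilbert space and semigroup facts, we use only the generation theorem for positive-coercive forms, which is also the starting point of [1]. See [7, Chapters VI and IX] or [4, Section 4].

> **(G)** Let $b$ be a continuous sesquilinear form on $V$ that is *positive-coercive*: for some $\alpha>0$, $\operatorname{Re}b(u,u)\ge\alpha\|u\|_V^2$ for all $u\in V$. Let $B$ be the associated operator. Then $-B$ generates a holomorphic $C_0$-semigroup $T$ on $H$, and $\|T(t)\|\le e^{-\alpha t/c^2}$.

The explicit bound follows from $\frac{d}{dt}\|T(t)x\|^2=-2\operatorname{Re}b(T(t)x,T(t)x)\le-2\alpha c^{-2}\|T(t)x\|^2$.

## 2. The proof

**Lemma 2.** *Assume (E). Then there are $\alpha>0$ and finitely many vectors $f_1,\dots,f_m\in H$ such that*
$$
\operatorname{Re}a(u,u)+\sum_{k=1}^m|\langle u,f_k\rangle|^2\ \ge\ \alpha\|u\|_V^2\qquad(u\in V). \tag{1}
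$$

*Proof.* Suppose not. We choose $u_1,u_2,\ldots\in V$ recursively. Given $u_1,\dots,u_{n-1}$, inequality (1) fails for $\alpha=1/n$ and the vectors $f_k=\sqrt n\,u_k$, $k<n$ (the sum is empty for $n=1$). So there is $u_n\in V$ with
$$
\|u_n\|_V=1,\qquad \operatorname{Re}a(u_n,u_n)+n\sum_{k<n}|\langle u_n,u_k\rangle|^2<\frac1n .
$$
Since $\operatorname{Re}a(u_n,u_n)\ge-C$, it follows that
$$
|\langle u_n,u_k\rangle|^2\le\frac{C+1}{n}\qquad(k<n).
$$
A subsequence of $(u_n)$ converges weakly in $V$, hence also weakly in $H$, to some $u$. Letting $n\to\infty$ along this subsequence gives $\langle u,u_k\rangle=0$ for every $k$. Letting $k\to\infty$ along it gives $\langle u,u\rangle=0$. Thus the subsequence converges weakly to $0$ in $V$, while $\|u_n\|_V=1$ and $\operatorname{Re}a(u_n,u_n)<1/n$. This contradicts (E). ∎

*Proof of Theorem 1.* With $\alpha$ and $f_k$ from Lemma 2, put
$$
Kx=\sum_{k=1}^m\langle x,f_k\rangle f_k,\qquad \omega=\|K\|,\qquad\delta=\alpha/c^2 .
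$$
By (1), the continuous forms $a(u,v)+\langle Ku,v\rangle$ and $a(u,v)+\omega\langle u,v\rangle$ are both positive-coercive with constant $\alpha$. By definition, their associated operators are $A+K$ and $A+\omega$, with domain $D(A)$. Apply (G) to each. The first gives $T$, with $\|T(t)\|\le e^{-\delta t}$. The second gives, after multiplication by $e^{\omega t}$, a holomorphic $C_0$-semigroup $S$ with generator $-A$.

For $x\in D(A)$, the function $s\mapsto T(t-s)S(s)x$ has derivative $T(t-s)KS(s)x$. Hence
$$
S(t)x-T(t)x=\int_0^tT(t-s)KS(s)x\,ds, \tag{2}
$$
and by density this holds for all $x\in H$.

Let $x_n\rightharpoonup0$ in $H$. Since $K$ has finite rank, $\|KS(s)x_n\|\to0$ for every $s$. These functions of $s$ are uniformly bounded on $[0,t]$, so dominated convergence gives
$$
\|(S(t)-T(t))x_n\|\le\int_0^t\|KS(s)x_n\|\,ds\longrightarrow0 .
$$
Therefore $S(t)-T(t)$ is compact, and $\|S(t)\|_{\rm ess}\le\|T(t)\|\le e^{-\delta t}$. ∎

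## 3. Complements

Nothing in this section is needed for Theorem 1.

**Lemma 2 characterizes (E).** If $u_n\rightharpoonup0$ in $V$, then $\langle u_n,f_k\rangle\to0$ for each $k$, so (1) implies (E). Thus the essentially positive-coercive forms are exactly those of the shape $b(u,v)-\langle Ku,v\rangle$, with $b$ positive-coercive and $K\ge0$ bounded and of finite rank on $H$.

**Real spaces.** Section 2 applies word for word over $\mathbb R$, the setting of [5], with holomorphy understood for the complexified semigroup.

**Symmetric forms.** Lemma 2 also gives a short proof of the companion result [1, Theorem 1.3]. A form $b$ is *essentially coercive* if $u_n\rightharpoonup0$ in $V$ and $b(u_n,u_n)\to0$ imply $\|u_n\|_V\to0$. Write $a_\lambda(u,v)=a(u,v)-\lambda\langle u,v\rangle$.

We use two further classical facts, for which see [7]. The numerical range of a bounded form on a Hilbert space is convex (Toeplitz–Hausdorff). Adding a compact selfadjoint operator to a selfadjoint operator does not change its essential spectrum (Weyl).

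**Corollary 3** (Arendt–Chalendar). *Let $a$ be symmetric, and let $a_\lambda$ be essentially coercive for some $\lambda\in\mathbb C$. Then $A$ is selfadjoint and semibounded. If $\lambda\in\mathbb R$, then $\sigma_{\rm ess}(A)\subset(\lambda,\infty)$ or $\sigma_{\rm ess}(A)\subset(-\infty,\lambda)$.*

*Proof.* There is a finite-dimensional subspace $F\subset V$ such that $|a_\lambda(u,u)|$ is bounded away from $0$ on the unit sphere of $F^\perp$, where the sphere and the complement are taken in $V$. Otherwise we could recursively choose a $V$-orthonormal sequence with $a_\lambda(u_n,u_n)\to0$. Such a sequence is weakly null, contradicting essential coercivity.

The values of $a_\lambda(u,u)$ on this sphere form a bounded convex set whose closure omits $0$. Separating it from $0$ by a line, we find $z\in\mathbb C$ with
$$
\operatorname{Re}\big(z\,a_\lambda(u,u)\big)\ge\|u\|_V^2\qquad(u\in F^\perp).
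$$
After moving $z$ slightly and rescaling it, we may assume that $r=\operatorname{Re}z\ne0$. Put $\mu=\operatorname{Re}(z\lambda)/r$, so that $\mu=\lambda$ when $\lambda$ is real. Since $a$ is symmetric,
$$
\operatorname{Re}\big(z\,a_\lambda(u,u)\big)=r\,a_\mu(u,u)\qquad(u\in V).
$$
If $u_n\rightharpoonup0$ in $V$, the components of $u_n$ in $F$ tend to $0$ in norm. Hence $r\,a_\mu(u_n,u_n)\ge\|u_n\|_V^2-o(1)$, and $r\,a_\mu$ satisfies (E).

By Lemma 2 there is a bounded finite-rank $K\ge0$ such that $B=r(A-\mu)+K$ is associated with a symmetric positive-coercive form. So $B$ is symmetric and $B\ge\delta$ for some $\delta>0$. By (G), $B$ is densely defined and $B+1$ is surjective, so $B$ is selfadjoint. Therefore $A=\mu+r^{-1}(B-K)$ is selfadjoint and semibounded. Finally, Weyl's theorem gives
$$
r\big(\sigma_{\rm ess}(A)-\mu\big)=\sigma_{\rm ess}(B)\subset[\delta,\infty),
$$
which proves the last assertion. ∎

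## References

1. W. Arendt and I. Chalendar, *Essentially coercive forms and asymptotically compact semigroups*, arXiv:2002.01200 (2020). Result numbers refer to the arXiv version.
2. W. Arendt, I. Chalendar and R. Eymard, *Galerkin approximation of linear problems in Banach and Hilbert spaces*, arXiv:1908.03326 (2019).
3. W. Arendt, I. Chalendar and B. Moletsane, *Perturbation by weakly continuous forms and semigroups on Hardy space*, J. Operator Theory **86** (2021), 331–354.
4. W. Arendt and A. F. M. ter Elst, *From forms to semigroups*, arXiv:1104.1013 (2011).
5. W. Arendt and J. Glück, *Positive irreducible semigroups and their long-time behaviour*, arXiv:2005.08059 (2020).
6. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
7. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1980.
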